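# Non-normalizable Boltzmann statistics in a heat bath with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study overdamped motion in a bounded, asymptotically flat potential when the friction has memory and obeys the fluctuation-dissipation relation. For every completely monotone memory kernel, in every dimension, we prove that the density approaches the non-normalizable Boltzmann factor times the free Gaussian propagator. The error bound is a power of the free spreading length, with constants independent of the kernel. Neither isotropy nor decay in every direction is required, so interacting particles are included. When the motion returns often enough, we find the limit laws of ordinary and weighted time averages. For subdiffusion, fractional Brownian local time replaces the Mittag-Leffler law. In one dimension we also derive the first correction to the subdiffusive mean-squared displacement, which depends on the potential only through the second virial coefficient.

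## I. Introduction

A particle of negligible inertia, moving through a viscoelastic medium in a potential $V(x)$, $x\in\mathbb R^d$, obeys the generalized Langevin equation

$$\gamma\dot x_t+\int_0^tK(t-s)\,\dot x_s\,ds=-\nabla V(x_t)+\xi(t).\tag{1}$$

The noise is centered and Gaussian, with $\langle\xi_i(t)\xi_j(s)\rangle=k_BT\delta_{ij}[2\gamma\delta(t-s)+K(|t-s|)]$. If $V$ vanishes at large distances, the partition function diverges and no equilibrium exists.

For $K=0$, Aghion, Kessler and Barkai [1,2] showed that Boltzmann statistics survives this divergence. With $D=k_BT/\gamma$, their long-time density on the whole line is

$$P_t(x)\simeq(4\pi Dt)^{-1/2}\,e^{-V(x)/k_BT-x^2/4Dt}.\tag{2}$$

Ref. [2] extends Eq. (2) to isotropic potentials in $d$ dimensions that decay at least like $1/r$. It also relates the correction to the mean-squared displacement to the second virial coefficient, and computes the mean of a weighted time average. It leaves open the non-Markovian case, many-body interactions, and the distribution of the weighted average.

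The memoryless leading order is close to the classical theory of stabilization for parabolic equations [3]. It has been proved with inertia for short-range forces in dimensions $d\neq2$ (see [4] and references there), and applied to extreme values [5]. Flat potentials have also been studied for the fractional Fokker-Planck equation [6], which describes a time-changed Markov process rather than Eq. (1).

For Eq. (1) itself, the rigorous long-time work that we know of concerns confining potentials [7–9]. Periodic potentials [10] and walls [11] have been simulated. Occupation times are known for *free* Gaussian motion [12,13]. With both memory and a flat potential, the process is neither Markovian nor Gaussian, and the eigenfunction and renewal arguments of [2] are unavailable.

Here we solve that problem. We represent the memory by auxiliary modes, a standard device [8,10], and compare the dynamics with free motion through estimates that do not depend on the number of modes.

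Section II defines the model. Section III states the main estimate, and Sec. IV proves it. Sections V and VI treat time averages and their fluctuations, and Sec. VII the virial theorem. A summary and a discussion follow in Secs. VIII and IX.

## II. Preliminaries

### A. A recap of free motion with memory

We assume that $K$ is a locally integrable positive mixture of decaying exponentials, possibly zero. We also assume that $\gamma>0$, or that $\gamma=0$ and $K(0^+)=\infty$. This includes the fractional Langevin equation, $K\propto t^{-\alpha}$ with $0<\alpha<1$.

Define the response $R$ by its Laplace transform, $\hat R(z)=k_BT/(z[\gamma+\hat K(z)])$. The denominator is a complete Bernstein function, and the reciprocal of such a function is a Stieltjes function [14, Theorem 7.3]. Hence

$$R(t)=\int_{[0,\infty)}e^{-\lambda t}\,\nu(d\lambda),\qquad \nu\ge0,\qquad\int\frac{\nu(d\lambda)}{1+\lambda}<\infty .$$

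As in [7], Eq. (1) is understood in integral form. With $U=V/k_BT$,

$$x_t=x_0+G_t-\int_0^tR(t-s)\nabla U(x_s)\,ds.\tag{3}$$

The free displacement $G$ is a centered Gaussian process with stationary increments and independent coordinates. Each coordinate has variance $\sigma^2(t)=2\int_0^tR$. This function is concave and unbounded, and

$$\sigma(s)\le\sigma(t)\le(t/s)^{1/2}\sigma(s)\quad(s\le t),\qquad 2tR(t)\le\sigma^2(t).\tag{4}$$

We fix a unit of length and put $\bar\sigma=1+\sigma$. We write $g_r$ for the centered Gaussian density with variance $r^2$ per coordinate, and define

$$\mathcal Z_t=[2\pi\sigma^2(t)]^{d/2},\qquad w=e^{-U},\qquad q=w-1 .$$

### B. Asymptotically flat potentials

We take $U$ bounded, with a bounded Lipschitz gradient, so Eq. (3) has a unique solution. Flatness is required only on average: for some $A$ and $0<\delta\le1$,

$$\sup_z\,(U^2*g_r)(z)\le A\,r^{-2\delta}\qquad(r\ge1).\tag{5}$$

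If $|U|\le C(1+|x|)^{-\zeta}$ with any $\zeta>0$, this holds for every $\delta<\min(1,\zeta,d/2)$.

Equation (5) also covers $N$ particles in $d_0$ dimensions, with $d=Nd_0$ and

$$V=\sum_iV_1(x^i)+\sum_{i<j}V_2(x^i-x^j).$$

If $V_1$ and $V_2$ decay with exponent $\zeta$, every $\delta<\min(1,\zeta,d_0/2)$ is allowed, because $x^i$ and $x^i-x^j$ are Gaussian under $g_r$.

### C. Replacing the memory by modes

Choose $\nu^{(n)}=\sum_{k=0}^n\nu_k\delta_{\lambda_k}$, with $\nu_k>0$ and $0=\lambda_0<\lambda_1<\cdots$, such that $\nu^{(n)}/(1+\lambda)$ converges weakly to $\nu/(1+\lambda)$. Then $\sigma^{(n)}\to\sigma$ locally uniformly, and $R^{(n)}\to R$ pointwise and locally in $L^1$.

Realize all the noises with one complex white noise $W$:

$$G_t=\int(e^{i\omega t}-1)\sqrt{S(\omega)}\,W(d\omega),\qquad S(\omega)=\frac1\pi\int\frac{\nu(d\lambda)}{\lambda^2+\omega^2}.$$

Since $S^{(n)}\to S$ for $\omega\ne0$ and the variances converge, Scheffé's lemma gives $G^{(n)}_t\to G_t$ in mean square. Gronwall's inequality in Eq. (3) then gives $x^{(n)}_t\to x_t$ in mean square. It therefore suffices to prove estimates at finite $n$ with constants independent of $n$. We drop the superscript.

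At finite $n$ we have $x=\sum_ky_k$, where

$$dy_k=-\lambda_ky_k\,dt-\nu_k\nabla U(x)\,dt+\sqrt{2\nu_k}\,dW_k.\tag{6}$$

Initially $x=x_0$, and $y_1,\dots,y_n$ are independent centered Gaussians with variances $\nu_k/\lambda_k$ per coordinate. Solving the linear part of Eq. (6) returns Eq. (3). We write $y(t)$ for the full state.

Let $\mu$ be the product of this Gaussian law with Lebesgue measure in $x$. Below, $(\cdot,\cdot)$, $\|\cdot\|$ and adjoints refer to $L^2(\mu)$. With $\mathcal Df=(\sqrt{\nu_k}\,\nabla_{y_k}f)_k$, the free and full generators are

$$L_0=-\mathcal D^*\mathcal D,\qquad L=-w^{-1}\mathcal D^*w\mathcal D .$$

They are self-adjoint in $L^2(\mu)$ and $L^2(w\mu)$, respectively, and these two norms are equivalent.

An important coordinate is

$$X_\tau(y)=\sum_ke^{-\lambda_k\tau}y_k,\qquad\text{with}\quad|\mathcal DX_\tau|^2=R(2\tau)\ \text{per coordinate}.$$

For free motion started at $y$, the position $x_\tau$ is Gaussian with mean $X_\tau(y)$ and variance

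$$b_\tau^2=\tfrac12\sigma^2(2\tau)\in[\tfrac12\sigma^2(\tau),\,\sigma^2(\tau)].$$

Under $\mu$, the difference $X_\tau-x$ is a centered Gaussian independent of $x$, with variance $\sigma^2(\tau)-b_\tau^2$.

## III. The non-normalized Boltzmann-Gibbs state

Our main result is the following. *Let $0<\kappa<\delta$. There are constants $C,c>0$ such that, for every $x_0$ and whenever $\sigma(t)>1$, the position has a density satisfying*

$$\boxed{\ \Big|P_t(x|x_0)-e^{-V(x)/k_BT}g_{\sigma(t)}(x-x_0)\Big|\le\frac{C\,e^{-c|x-x_0|/\sigma(t)}}{\sigma(t)^{d+\kappa}}\ }\tag{7}$$

*for all $x$. The constants depend only on $d,\kappa,\delta,A,\|U\|_\infty$ and $\|\nabla U\|_\infty$, and not on $\gamma$ or $K$.*

In particular, locally uniformly in $x$,

$$\lim_{t\to\infty}\mathcal Z_t\,P_t(x|x_0)=e^{-V(x)/k_BT}.\tag{8}$$

To leading order, the bath enters only through the free spreading length. No scaling form of $\sigma$ is assumed, so even logarithmically slow diffusion is covered. For $N$ particles, the right side of Eq. (8) is the full many-body Boltzmann factor.

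The range of $\kappa$ cannot be enlarged in general. Suppose $U\sim\pm|x|^{-\zeta}$ at infinity, with $\zeta\le\min(1,d/2)$. Then Eq. (7) holds for every $\kappa<\zeta$. Integrating it over $x$ gives $|\int qg_\sigma|\le C\sigma^{-\kappa}$, whereas $|\int qg_\sigma|$ is of exact order $\sigma^{-\zeta}$. So Eq. (7) fails for every $\kappa>\zeta$. A Coulomb tail in three dimensions is an example.

## IV. Derivation of the uniform approximation

### A. Short times

Start Eq. (6) from any state. Fix $t$ and put $Y_s=X_{t-s}(y(s))$, so that $Y_t=x_t$. Then

$$dY_s=-R(t-s)\nabla U(x_s)\,ds+dM_s,\tag{9}$$

where $M$ is a martingale with variance rate $2R(2t-2s)$ per coordinate.

For $\epsilon>0$, let $r_s^2=b_{t-s}^2+\epsilon^2$ and $f(s)=\sup_z\langle g_{r_s}(Y_s-z)\rangle$. In Itô's formula the change of $r_s$ cancels the second-order term. Since $|\nabla g_r|\le Cr^{-1}g_r*g_r$, we get

$$f(s)\le Cb_t^{-d}+C\int_0^s\frac{R(t-s')}{\sigma(t-s')}f(s')\,ds'.$$

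Now $\int_0^tR/\sigma=\sigma(t)$. By Gronwall's inequality, and letting $\epsilon\to0$, the density of $x_t$ is at most $C\sigma(t)^{-d}e^{C\sigma(t)}$.

The process (6) has a continuous symmetric transition density relative to $w\mu$. Let $u_t^x(y)$ be its average over one argument, with the position fixed at $x$ and $y_1,\dots,y_n$ Gaussian. By symmetry, this function has two meanings:

- $u_t\equiv u_t^{x_0}$ is the density of $y(t)$ relative to $w\mu$.
- $w(x)u_t^x(y)$ is the density of $x_t$ when the initial state is $y$.

The second is lower semicontinuous in $x$, so the bound just proved holds at every $x$. Therefore

$$\|u_t\|_\infty\le C\sigma(t)^{-d},\qquad\|u_t\|\le C\sigma(t)^{-d/2}\qquad\text{if }\sigma(t)\le1.\tag{10}$$

The free counterpart of $u_t$ is $v_t=g_{b_t}(X_t-x_0)$, and $\|v_t\|\le C\sigma(t)^{-d/2}$ at all times. The Markov property gives

$$P_{2t}(x|x_0)=w(x)\,(u_t^x,wu_t^{x_0}),\qquad g_{\sigma(2t)}(x-x_0)=(v_t^x,v_t^{x_0}).\tag{11}$$

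Our task is to estimate $u_t-v_t$.

### B. Smoothing by the free motion

For a bounded function $a(y)$, set $[a]_\tau^2=\sup_y(e^{\tau L_0}a^2)(y)$, which is nonincreasing in $\tau$. In operator norm,

$$\|ae^{\tau L_0}\|+\|a\,\tau L_0e^{\tau L_0}\|+\sqrt\tau\,\|a\mathcal De^{\tau L_0}\|\le C[a]_{\tau/2}.\tag{12}$$

For the first term, Jensen's inequality and symmetry give

$$\|ae^{\tau L_0}f\|^2\le(a^2,e^{\tau L_0}f^2)\le[a]_\tau^2\|f\|^2.$$

For the second, split $\tau$ in half and use the spectral theorem. For the third, repeat the first argument with the reverse Poincaré inequality $|\mathcal De^{\tau L_0}f|^2\le(2\tau)^{-1}e^{\tau L_0}f^2$ [15]. Here that inequality follows from Gaussian integration by parts, Bessel's inequality and $\lambda/(e^{2\lambda\tau}-1)\le1/2\tau$.

If $a$ depends only on $x$, then $[a]_\tau^2\le\sup(a^2*g_{b_\tau})$. Thus

$$[q]_\tau\le C\bar\sigma(\tau)^{-\delta},\qquad[a]_\tau\le C_a\bar\sigma(\tau)^{-d/2}\quad\text{for }a\in L^2\cap L^\infty(\mathbb R^d).\tag{13}$$

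### C. Localizing the packet

We use Davies' exponential weights [16], applied to $X_s$ instead of $x$. Let $\phi_s=|X_s-x_0|/\sigma(s)$. By Eq. (4), $|\mathcal D\phi_s|^2\le1/2s$, however many fast modes there are. For $0\le\theta\le1$ define

$$N_\theta(s)=\|e^{\theta\phi_s}u_s\|+\sqrt s\,\|e^{\theta\phi_s}\mathcal Du_s\|+s\,\|e^{\theta\phi_s}\partial_su_s\|.$$

We claim that

$$N_0(s)\le C\|u_{s/2}\|,\qquad N_1(s)\le C\min(1,\sigma(s))^{-d/2},\qquad N_\theta\le N_0^{1-\theta}N_1^\theta.\tag{14}$$

The first bound is the spectral theorem, and the third is Hölder's inequality.

For the second, write $\phi=\phi_s$, truncated at a level that is sent to infinity at the end. Let $f_\rho=\exp(\rho e^{i\vartheta}L)f$ with $|\vartheta|\le\pi/4$. In the norm of $L^2(w\mu)$,

$$\partial_\rho\|e^\phi f_\rho\|_w^2\le-\sqrt2\,\|e^\phi\mathcal Df_\rho\|_w^2+4\|\mathcal D\phi\|_\infty\|e^\phi\mathcal Df_\rho\|_w\|e^\phi f_\rho\|_w\le\frac Cs\|e^\phi f_\rho\|_w^2.$$

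Take $f=u_r$ with $r\le s/2$. This bounds $\|e^\phi u_s\|$ by $C\|e^\phi u_r\|$. Cauchy's formula on a circle of radius $s/4$ gives the same bound for $s\|e^\phi\partial_su_s\|$. The gradient term follows from

$$\|e^\phi\mathcal Du_s\|_w^2=-(e^{2\phi}u_s,w\partial_su_s)-2(e^\phi u_s\mathcal D\phi,we^\phi\mathcal Du_s).$$

Now choose $r=\frac12\min(s,t_0)$, where $\sigma(t_0)=1$. We have

$$\|e^\phi u_r\|_w^2\le\|u_r\|_\infty\big\langle e^{2\phi_s(y(r))}\big\rangle.$$

By Eq. (9), $X_s(y(r))-x_0$ is a centered Gaussian of variance at most $\sigma^2(s+r)\le2\sigma^2(s)$, plus a drift of size at most $C\sigma^2(r)\le C\sigma(s)$. The average is therefore bounded, and Eq. (10) completes the proof of Eq. (14).

The weight improves Eq. (13). For $\theta>0$ and $s\le2\tau$,

$$[qe^{-\theta\phi_s}]_\tau\le C_\theta\,\big(\sigma(s)/\sigma(\tau)\big)^{d/2}\,\bar\sigma(s)^{-\delta}.\tag{15}$$

To prove this, run the free motion from any state. The vectors $x_\tau$ and $X_s(y(\tau))$ are jointly Gaussian, with variances $b_\tau^2$ and $\beta^2=b_{\tau+s}^2-b_s^2\le b_\tau^2$. Multiply their law by $\exp(-|X_s-x_0|^2/2l^2)$, with $l\ge\sigma(s)$.

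The resulting mass is at most $[l^2/(l^2+\beta^2)]^{d/2}\le(l/b_\tau)^d$. After normalization, $x_\tau$ is still Gaussian. By the Cauchy-Schwarz inequality for the covariance, its variance is at least $b_\tau^2l^2/(l^2+\beta^2)\ge c\sigma^2(s)$. By Eq. (5), the weighted mean of $q^2(x_\tau)$ is then at most $C(l/b_\tau)^d\bar\sigma(s)^{-2\delta}$.

Equation (15) follows on taking $l=j\sigma(s)$ and summing, because

$$e^{-2\theta\phi}\le C\sum_{j\ge1}e^{-2\theta j}e^{-\phi^2/2j^2}.$$

### D. Comparison with the free motion

The evolution equation can be written as $\partial_su-L_0u=-q\,\partial_su-\mathcal D^*(q\mathcal Du)$. Consider

$$\Phi(s)=e^{(t-s)L_0}\big[\big(1+(1-s/t)\,q\big)u_s\big].$$

Clearly $\Phi(t)=u_t$. As $s\to0$, the law of $y(s)$ tends to the initial law, so $\Phi(s)\to v_t$ against smooth compactly supported test functions. Integrating $\Phi'$ gives

$$u_t-v_t=-\int_0^te^{(t-s)L_0}\Big\{\frac{1+(t-s)L_0}{t}(qu_s)+\frac st\,q\,\partial_su_s+\mathcal D^*(q\mathcal Du_s)\Big\}ds.$$

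Write $q=(qe^{-\theta\phi_s})e^{\theta\phi_s}$ and apply the adjoint of Eq. (12). Since $1/t\le[s(t-s)]^{-1/2}$,

$$\|u_t-v_t\|\le C\int_0^t[qe^{-\theta\phi_s}]_{(t-s)/2}\,N_\theta(s)\,\frac{ds}{\sqrt{s(t-s)}},\tag{16}$$

where $\theta$ may depend on $s$.

We now iterate. Suppose that, for some $0\le p\le d/2$,

$$\|u_s\|\le C\sigma(s)^{-p}\qquad\text{whenever }\sigma(s)\ge1.$$

This holds for $p=0$, by Eq. (10) and contractivity. Let $\sigma(t)\ge1$, and denote the product $[\,\cdot\,]N_\theta$ in Eq. (16) by $J(s)$.

For $s>t/2$ take $\theta=0$. Equations (13) and (14) give $J\le C\sigma(t)^{-p}\sigma(t-s)^{-\kappa}$.

For $s\le t/2$ take $\theta=(\delta-\kappa)/d$, and use Eqs. (14) and (15). If $\sigma(s)\le1$, then $J\le C\sigma(t)^{-d/2}$. If $\sigma(s)\ge1$, then

$$J\le C\sigma(t)^{-d/2}\sigma(s)^{d/2-\delta-p(1-\theta)}.$$

In both cases $J\le C\sigma(t)^{-p}\sigma(s)^{-\kappa}$.

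By Eq. (4), $\sigma(s)^{-\kappa}\le\sigma(t)^{-\kappa}(t/s)^{\kappa/2}$, and likewise for $t-s$. Since $\kappa<1$, the integral converges and

$$\|u_t-v_t\|\le C\sigma(t)^{-p-\kappa}.$$

Hence $p$ can be replaced by $\min(p+\kappa,d/2)$. After finitely many steps $p=d/2$. One more step gives, for all $t>0$,

$$\|u_t\|\le C\sigma(t)^{-d/2},\qquad\|u_t-v_t\|+\|qv_t\|\le C\sigma(t)^{-d/2}\bar\sigma(t)^{-\kappa}.\tag{17}$$

Here we used Eq. (10) for short times, and Eqs. (12) and (13) for $qv_t=qe^{tL_0/2}v_{t/2}$.

### E. From the modes back to the density

For vectors or operators $B,B'$ with free counterparts $B_0,B_0'$,

$$B^*wB'-B_0^*B_0'=(B-B_0)^*wB'+B_0^*w(B'-B_0')+B_0^*qB_0'.\tag{18}$$

Apply this to Eq. (11) at time $t/2$. By Eq. (17), the left side of Eq. (7) is at most $C\sigma(t)^{-d-\kappa}$.

It is also at most $Ce^{-|x-x_0|/\sigma(t)}$. Indeed, the weights centered at $x$ and $x_0$ satisfy $\phi^x_{t/2}+\phi^{x_0}_{t/2}\ge|x-x_0|/\sigma(t)$, so this follows from Eq. (11) and the bound on $N_1$.

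A weighted geometric mean of the two bounds gives Eq. (7), with an arbitrarily small loss in $\kappa$. No constant depends on the $\nu_k$, the $\lambda_k$ or $n$. The inequality therefore passes to the weak limit $n\to\infty$, which proves Eq. (7) for a suitable version of the density.

## V. Time and ensemble averages

Let $\mathcal O(x)$ be bounded and integrable, and put

$$\langle\mathcal O\rangle_{nB}=\int\mathcal O(x)\,e^{-V(x)/k_BT}dx.$$

Equation (7) gives $\mathcal Z_t\langle\mathcal O(x_t)\rangle\to\langle\mathcal O\rangle_{nB}$. The mean of the weighted time average $t^{-1}\int_0^t\mathcal Z_s\mathcal O(x_s)\,ds$ then has the same limit. This relation of [2] thus holds for every kernel and in every dimension.

For the fluctuations we need correlations at several times. In this section and the next we assume that $\sigma^2$ is regularly varying at infinity with index $\alpha\in(0,1]$, and that

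$$h\equiv d\alpha/2<1.$$

This includes one dimension with any such $\alpha$, and three dimensions with $\alpha<2/3$. Constants may now depend on the kernel and on $\mathcal O$.

Fix $\alpha'>\alpha$ with $d\alpha'<2$. Potter's bound [17] gives

$$\bar\sigma(t)/\bar\sigma(s)\le C(t/s)^{\alpha'/2}\qquad(0<s\le t).\tag{19}$$

On any bounded time interval it also holds for the finite-mode systems, with $2C$ in place of $C$, once $n$ is large.

Let $a=|\mathcal O|^{1/2}$, and define the operators $A_t=e^{tL}a$ and $A_t^0=e^{tL_0}wa$. By Eqs. (12) and (13),

$$\|A_t^0\|\le C\bar\sigma(t)^{-d/2},\qquad\|qA_t^0\|\le C\bar\sigma(t)^{-d/2-\kappa}.$$

For an initial function $f\in L^2(\mu)$, the derivation of Eq. (16) holds with $\Phi(0)=e^{tL_0}wf$. Taking $\theta=0$,

$$\|A_t-A_t^0\|\le C\int_0^t\bar\sigma(t-s)^{-\kappa}\,\|A_{s/2}\|\,\frac{ds}{\sqrt{s(t-s)}}.$$

If $\|A_s\|\le C\bar\sigma(s)^{-p}$ with $0\le p\le d/2$, the right side is at most $C\bar\sigma(t)^{-p-\kappa}$, by Eq. (19) and $d\alpha'/4<1/2$. Iterating from $p=0$ as before,

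$$\|A_t\|\le C\bar\sigma(t)^{-d/2},\qquad\|A_t-A_t^0\|\le C\bar\sigma(t)^{-d/2-\kappa}.$$

Now use Eq. (18) with

$$wae^{tL}a=A_{t/2}^*wA_{t/2},\qquad wau_t=A_{t/2}^*wu_{t/2}.$$

It shows that $ae^{tL}a$ and $ae^{tL_0}wa$ have norms at most $C\bar\sigma^{-d}$ and differ by at most $C\bar\sigma^{-d-\kappa}$. The same holds for the vectors $wau_t$ and $wav_t$ when $\sigma(t)>1$.

Let $t_0<t_1<\dots<t_m$, with $\Delta_1=t_1$ and $\Delta_i=t_i-t_{i-1}$ for $i\ge2$. With $j=\operatorname{sgn}\mathcal O$,

$$\Big\langle\prod_i\mathcal O(x_{t_i})\Big\rangle=\big(wau_{t_1},\ j\,[ae^{\Delta_2L}a]\,j\cdots[ae^{\Delta_mL}a]\,ja\big).$$

Replacing the factors one at a time by their free counterparts, we find

$$\Big|\Big\langle\prod_i\mathcal O(x_{t_i})\Big\rangle-\Big\langle\prod_i(w\mathcal O)(x_0+G_{t_i})\Big\rangle\Big|\le C_m\prod_i\bar\sigma(\Delta_i)^{-d}\sum_i\bar\sigma(\Delta_i)^{-\kappa}.\tag{20}$$

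Each average separately is bounded by $C_m\prod_i\bar\sigma(\Delta_i)^{-d}$. These bounds survive the limit $n\to\infty$ even for discontinuous $\mathcal O$, because the one-time densities are bounded uniformly in $n$.

Thus the potential can be removed from the dynamics and inserted into the observable as a Boltzmann factor.

## VI. Fluctuations of the time averages

Let $\Lambda_\rho$ be the local time at the origin, up to time $\rho$, of standard $d$-dimensional fractional Brownian motion with Hurst index $\alpha/2$. We treat the ordinary average ($p=0$) and the weighted average ($p=1$) together.

*If $d\alpha<2$, then as $t\to\infty$, in distribution and with all moments,*

$$\frac{\mathcal Z_t^{1-p}}{t}\int_0^t\mathcal Z_s^p\,\mathcal O(x_s)\,ds\ \longrightarrow\ \langle\mathcal O\rangle_{nB}\,\eta_p,\qquad\eta_p=(2\pi)^{d/2}\int_0^1\rho^{ph}\,d\Lambda_\rho.\tag{21}$$

We use the method of moments, as Darling and Kac did for Markov processes [18]. The interval $s\le t_0$ contributes $O(\mathcal Z_t/t)\to0$ and can be dropped. In the $m$th moment put $t_i=t\rho_i$. The covariance matrix of one coordinate of $G_{t_i}/\sigma(t)$ tends to

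$$\mathcal C_{ij}=\tfrac12\big(\rho_i^\alpha+\rho_j^\alpha-|\rho_i-\rho_j|^\alpha\big).$$

In the finite-mode system, the variance of $G_{t_i}$ given the past up to $t_{i-1}$ is at least $b_{\Delta_i}^2$. Passing to the limits, and setting $\rho_0=0$,

$$\det\mathcal C\ge2^{-m}\prod_i(\rho_i-\rho_{i-1})^\alpha.$$

So $\mathcal Z_t^m$ times the Gaussian average in Eq. (20) tends to $\langle\mathcal O\rangle_{nB}^m(\det\mathcal C)^{-d/2}$. Multiplied by $\mathcal Z_t^m$, the error in Eq. (20) tends to zero.

By Eq. (19), the integrand is dominated by the integrable function $C_m\prod_i(\rho_i-\rho_{i-1})^{-d\alpha'/2}$. The $m$th moment therefore tends to $\langle\mathcal O\rangle_{nB}^m$ times

$$\langle\eta_p^m\rangle=m!\int_{0<\rho_1<\dots<\rho_m<1}(\det\mathcal C)^{-d/2}\prod_i\rho_i^{ph}\,d\rho_i.\tag{22}$$

This is the standard moment formula for Gaussian local time [19]. The moments are at most $C^mm!/\Gamma(1+m(1-h))$, so they determine the law. This proves Eq. (21).

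The means are $\langle\eta_1\rangle=1$ and $\langle\eta_0\rangle=2/(2-d\alpha)$. The latter generalizes the factor 2 between time and ensemble averages in [1,2].

For $d=\alpha=1$, the variable $\eta_0$ is half-Gaussian, as found there. In the same case $\det\mathcal C=\prod_i(\rho_i-\rho_{i-1})$, and successive Beta integrals give

$$\langle\eta_1^m\rangle=(m-1)!\prod_{k=1}^{m-1}B(k,\tfrac12)=1,\ 2,\ \tfrac{16}3,\ \dots\tag{23}$$

This determines the distribution of the weighted time average in one dimension. It has unit variance, so weighting does not restore self-averaging.

For $\alpha<1$ the increments are correlated, and for $m=2$ we have $\det\mathcal C<\rho_1^\alpha(\rho_2-\rho_1)^\alpha$. Hence

$$\frac{\langle\eta_0^2\rangle}{\langle\eta_0\rangle^2}>\frac{2\,\Gamma^2(2-h)}{\Gamma(3-2h)}.$$

The right side is the value for the Mittag-Leffler law of index $1-h$, which a renewal argument would predict. That prediction fails, as is known for free fractional Brownian motion [12].

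## VII. Virial theorem

Now let $d=1$, with $U\to0$ at infinity and $|U'|\le C(1+|x|)^{-3}$. Define

$$\ell_0=\int_{-\infty}^\infty\big(e^{-V(x)/k_BT}-1\big)\,dx,$$

which is $-2$ times the second virial coefficient. Since $-U'w=q'$, Eq. (7) and an integration by parts give, for every kernel,

$$\lim_{t\to\infty}\mathcal Z_t\langle x_tF(x_t)\rangle=-k_BT\,\ell_0,\qquad F=-V'.$$

### A. The correction to the mean-squared displacement

*If $\sigma^2$ is regularly varying with index $0<\alpha<1$, then*

$$\langle(x_t-x_0)^2\rangle=\sigma^2(t)-c_\alpha\,\ell_0\,\sigma(t)+o(\sigma(t)),\tag{24}$$

$$c_\alpha=\frac{\alpha}{2\sqrt{2\pi}}\int_0^1(1-\rho)^{\alpha-1}\rho^{-3\alpha/2}\big[1+\rho^\alpha-(1-\rho)^\alpha\big]\,d\rho.\tag{25}$$

At $\alpha=1$ the formula gives $c_1=\sqrt{2/\pi}$, and hence the correction $-2\ell_0\sqrt{Dt/\pi}$. For an even potential this is the result of [2], where $\ell_0$ is an integral over the half-line.

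To prove Eq. (24), shift $x_0$ to zero and write $\tau=t-s$. Itô's formula for $Y_s^2$, with Eq. (9), gives the exact relation

$$\langle x_t^2\rangle-\sigma^2(t)=2\int_0^tR(\tau)\,(u_s,q'X_\tau)\,ds.\tag{26}$$

If $u_s$ is replaced by $v_s$, the inner product becomes a free Gaussian average:

$$(v_s,q'X_\tau)=\langle q'(G_s)G_t\rangle=\frac{\sigma^2(t)+\sigma^2(s)-\sigma^2(\tau)}{2\sigma^2(s)}\,\langle q'(G_s)G_s\rangle.$$

The fraction lies in $[\frac12,1]$ by concavity. The last average is bounded by $C/\bar\sigma(s)$, and $\sqrt{2\pi}\,\sigma(s)\langle q'(G_s)G_s\rangle\to-\ell_0$. The monotone density theorem [17] gives $R(t)\sim\alpha\sigma^2(t)/2t$.

Put $s=t\rho$. The range $\tau\le1$ is negligible, and on the rest Eq. (4) and Potter's bound justify dominated convergence. The result is the correction in Eqs. (24) and (25).

It remains to show that $e_s=u_s-v_s$ contributes only $o(\sigma(t))$ to Eq. (26).

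### B. The remainder

Here Eq. (5) holds with $\delta=1/2$. We claim that for every $\epsilon>0$ and $s\ge1$,

$$\|e_s\|+s\|\partial_se_s\|+\sqrt s\,\|\mathcal De_s\|\le C\sigma(s)^{-1+\epsilon}.\tag{27}$$

The first term is covered by Eq. (17).

For the second, let $M_k$ be the supremum of $s^k\|\partial^ke\|$ over $[s,2s]$. The spectral theorem gives $M_k\le C_k\sigma(s)^{-1/2}$. Now apply the Landau-Kolmogorov inequality $M_1\le C_k(M_0+M_0^{1-1/k}M_k^{1/k})$ with $k$ large.

For the third, pair the equation

$$w\,\partial_se+\mathcal D^*w\mathcal De=-q\,\partial_sv-\mathcal D^*(q\mathcal Dv)$$

with $e$. By Eqs. (12) and (13), $s\|q\,\partial_sv\|+\sqrt s\,\|q\mathcal Dv\|\le C/\sigma(s)$, and Eq. (27) follows.

Let $s,\tau\ge1$. Put $r=s^{(1-\alpha)/2}$ and $\tilde e=e^{rL_0}e_s$. We estimate the contributions of $e_s-\tilde e$ and $\tilde e$ separately. For the first,

$$\|e_s-\tilde e\|\le\sqrt r\,\|\mathcal De_s\|,\qquad\|q'X_\tau\|\le C\sigma(\tau).$$

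For the second, let $\psi=X_\tau^2/2$. Since $\mathcal Dq\cdot\mathcal D\psi=R(\tau)q'X_\tau$, integration by parts gives

$$R(\tau)(\tilde e,q'X_\tau)=-(\mathcal D\tilde e,q\mathcal D\psi)-(\tilde e,qL_0\psi).$$

Take $a=(1+|x|)^{-1/4}$, for which $[a]_r\le C\sigma(r)^{-1/4}$. The Gaussian form of the free semigroup gives $|\mathcal D\tilde e|^2\le e^{rL_0}|\mathcal De_s|^2$. Therefore

$$\|a\tilde e\|\le[a]_r\|e_s\|,\qquad\|a\mathcal D\tilde e\|\le[a]_r\|\mathcal De_s\|.$$

Next, $|\mathcal D\psi|=\sqrt{R(2\tau)}\,|X_\tau|$ and $L_0\psi=R(2\tau)+X_\tau\partial_\tau X_\tau$. Under $\mu$, the variable $\partial_\tau X_\tau$ is a centered Gaussian independent of $x$, with variance $\sum_k\nu_k\lambda_ke^{-2\lambda_k\tau}\le R(\tau)/\tau$. Since $(1+|x|)q/a\in L^2(\mathbb R)$,

$$\|a^{-1}q\mathcal D\psi\|\le C\sigma^2(\tau)/\sqrt\tau,\qquad\|a^{-1}qL_0\psi\|\le C\sigma^2(\tau)/\tau.$$

Combining these bounds with Eq. (27),

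$$R(\tau)|(e_s,q'X_\tau)|\le\frac{C}{\sigma(s)^{1-\epsilon}}\bigg[\frac{\sigma^3(\tau)}{\tau}\sqrt{\frac rs}+\frac{\sigma^2(\tau)}{\sigma(r)^{1/4}}\Big(\frac1{\sqrt{s\tau}}+\frac1\tau\Big)\bigg].$$

Integrate over $1\le s\le t-1$ and let $n\to\infty$ at fixed $t$. Insert $\sigma(t)=t^{\alpha/2+o(1)}$. All powers of $s$ and $\tau$ exceed $-1$, so the two terms in the bracket contribute at most

$$t^{\frac\alpha2-\frac{1-\alpha}4+\frac{\alpha\epsilon}2+o(1)}\qquad\text{and}\qquad t^{\frac\alpha2-\frac{\alpha(1-\alpha)}{16}+\frac{\alpha\epsilon}2+o(1)}.$$

Both are $o(\sigma(t))$ for small $\epsilon$.

Two end intervals remain. For $\tau\le1$ we have $|(e_s,q'X_\tau)|\le C$, which contributes $O(1)$. For $s\le1$, Eq. (9) and the boundedness of $U'$ and $q'$ give $|(e_s,q'X_\tau)|\le C\sigma(t)$. This contributes $O(\sigma^3(t)/t)$, which is $o(\sigma(t))$ because $\alpha<1$. Equation (24) is proved.

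## VIII. Summary of the main results

Equation (7) establishes the non-normalizable Boltzmann state, with a quantitative error bound, for every completely monotone memory kernel. It holds in any dimension, for anisotropic and slowly decaying potentials, and for any fixed number of interacting particles.

Equation (21) gives the limit laws of ordinary and weighted time averages when $d\alpha<2$. Equation (23) specializes the weighted law to normal diffusion on the line.

Equations (24) and (25) extend the relation between the mean-squared displacement and the second virial coefficient to every subdiffusive exponent.

## IX. Discussion

The Boltzmann factor in Eq. (8) is insensitive to memory, whereas the Mittag-Leffler law is not. The two appear together in [1,2], but the first follows from reversibility and flatness, while the second relies on renewal at each return. Memory also enlarges the range of infinite ergodic theory. A particle with $\alpha=1/2$, for example, obeys Eq. (21) in three dimensions.

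Some cases remain outside our results.

- The potential must be bounded, so the walls and infinitely repulsive cores of [2] are excluded. A wall changes the large-scale problem, and simulations with memory show a non-Gaussian profile [11].
- Inertia and kernels that are not completely monotone are not treated.
- The fluctuations for $d\alpha\ge2$ are not treated.
- The proof of Eq. (24) requires $\alpha<1$.
- For $K=0$ and $d=1$, the expansion in [2] resolves finer corrections than Eq. (7). Their pointwise counterparts with memory remain to be found.

## References

[1] E. Aghion, D. A. Kessler and E. Barkai, *From non-normalizable Boltzmann-Gibbs statistics to infinite-ergodic theory*, arXiv:1804.05571.

[2] E. Aghion, D. A. Kessler and E. Barkai, *Infinite ergodic theory meets Boltzmann statistics*, arXiv:1912.08456.

[3] F. O. Porper and S. D. Eidel'man, Russian Math. Surveys **39**(3), 119 (1984).

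[4] X. Pan, X. P. Wang and L. Zhu, arXiv:2505.09270.

[5] T. Baravi and E. Barkai, arXiv:2603.05390.

[6] L. Defaveri et al., *Non-normalizable quasi-equilibrium states under fractional dynamics*, arXiv:2304.08834.

[7] L. Li, J.-G. Liu and J. Lu, arXiv:1612.04274.

[8] N. Glatt-Holtz, D. Herzog, S. McKinley and H. Nguyen, arXiv:1804.00202.

[9] Y. Hamaguchi, arXiv:2603.03268.

[10] I. Goychuk, Phys. Rev. E **80**, 046125 (2009).

[11] T. Vojta, S. Skinner and R. Metzler, arXiv:1907.08188.

[12] Y. Kasahara and Y. Matsumoto, J. Math. Kyoto Univ. **36**, 815 (1996).

[13] V. Méndez, C. Hervás and R. Flaquer-Galmés, arXiv:2604.15952.

[14] R. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, 2012).

[15] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014).

[16] E. B. Davies, Amer. J. Math. **109**, 319 (1987).

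[17] N. Bingham, C. Goldie and J. Teugels, *Regular Variation* (Cambridge, 1987).

[18] D. A. Darling and M. Kac, Trans. Amer. Math. Soc. **84**, 444 (1957).

[19] D. Geman and J. Horowitz, Ann. Probab. **8**, 1 (1980).
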